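\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Hm}{\mathcal H^{d-1}}
\newcommand{\tv}{\mathbf t}

\title[Frictionless self-contact via domain shrinking]
{Frictionless self-contact in nonlinear elasticity via domain shrinking}
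\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that local minimizers of a hyperelastic energy under the
Ciarlet--Ne\v cas condition obey the boundary conditions of frictionless
contact in a weak sense, with no additional regularity of the deformation and
no higher gradients in the energy. This answers Problem~7 in Ball's list of
open problems in elasticity. Our variations are built by shrinking the reference
domain. They also reveal that the deformed free boundary has locally finite
area and a normal almost everywhere. Tractions are treated in convected
components and, if the energy controls the inverse deformation, in terms of
the Cauchy stress.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

An elastic body may touch itself, but it cannot pass through itself. Ciarlet
and Ne\v cas \cite{CN87} incorporated this into the variational theory of
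hyperelasticity by means of the constraint \eqref{eq:CN} below. They proved
that minimizers exist, and that \emph{sufficiently smooth} minimizers describe
self-contact without friction: the traction on the free boundary is a pure
pressure, which vanishes away from the contact set and obeys the law of action
and reaction.

The required smoothness is not known. In Problem~7 of \cite{Ba02}, Ball
therefore asks for a justification of the Ciarlet--Ne\v cas problem as a model
of frictionless self-contact. The task is to construct variations of a
minimizer near the contact region which show that, in some sense, the
tangential stress components vanish there. The difficulty is that two touching
pieces of the boundary of a Sobolev deformation might be very rough and
interlocked, so that no relative motion is admissible.

In this article, we construct such variations. We first show that minimizers
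are more regular at the free boundary than general maps of finite energy. A
boundary layer of thickness $t$ carries energy $O(t)$, the trace belongs to
$W^{1,p}$, and the deformed boundary has a normal almost everywhere
(Theorem~\ref{thm:layer}). Next, the tangential components of the traction on
the parallel surface at distance $t$ tend to zero as distributions, at the rate
$O(t)$, and the remaining component is compressive in the limit
(Theorem~\ref{thm:conv}). This answers Ball's question under the usual
coercivity assumptions and the stress bounds of \cite{Ba02}. For energies which
also control the inverse deformation, we obtain the contact conditions for the
Cauchy stress, on any Lipschitz domain. Averaged on a small scale, the contact
force is asymptotically normal and compressive, it vanishes at almost every
point out of contact, and action equals reaction (Theorem~\ref{thm:cauchy}).

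The main idea is taken from Kr\"omer and Reiter \cite{KR22}, who approximate
\eqref{eq:CN} by a vanishing self-repulsion. For their recovery sequence, they
compose the deformation with a map that shrinks the reference domain into
itself (see also \cite{KV19,BZ17}). This preserves \eqref{eq:CN} however
complicated the contact is, and the Sobolev regularity of the inverse then keeps
the new boundary away from itself. We apply this mechanism locally and to
minimizers. Shrinking discards the energy of a boundary layer, which must
therefore be small. It also opens a gap, and on small scales this gap is wider
than the roughness of the boundary. Inside the gap, one side of the contact can
slide freely.

To our knowledge, contact conditions for minimizers under \eqref{eq:CN} have so
far been derived without smoothness hypotheses only for second-gradient
materials, whose deformations are local $C^1$-diffeomorphisms. This was done by
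Palmer and Healey \cite{PH17}; see \cite{Pa19} for Lipschitz domains and
\cite{KRo20,CGK22} for evolution problems. It is pointed out in \cite{CGK22}
that without such regularity, oscillations of the normal could produce
artificial friction. Contact with a rigid obstacle or with a second body was
studied by Schuricht \cite{Sch02} and by Habeck and Schuricht \cite{HS06} using
generalized gradients, and another formulation of self-contact is due to Pantz
\cite{Pan05}. The first variations under composition with smooth maps from
either side go back to Ball, see \cite[Theorem~2.4]{Ba02}. Inner variations
which slip along the boundary are familiar from mapping problems with
prescribed image, see \cite{IO20}, e.g. Theorem~\ref{thm:layer} can be viewed
as a nonlinear relative of the Rellich estimate for the Neumann problem
\cite{JK81}.

Our contact conditions are weak ones. We do not prove that minimizers are
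smooth, nor that they satisfy the Euler--Lagrange equation for the
Piola--Kirchhoff stress. Remark~\ref{rem:limits} lists what else is left open.

\subsection*{General assumptions}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $d\ge2$ and
$d<p<\infty$. Maps in $W^{1,p}(\Omega;\R^d)$ are identified with their
continuous representatives on $\overline\Omega$, and $W^{1,p}_+$ consists of
those with $\det\nabla y>0$ a.e. The \emph{Ciarlet--Ne\v cas condition} reads
\begin{equation}\label{eq:CN}\tag{CN}
 \int_\Omega\det\nabla y\d x\le|y(\Omega)|.
\end{equation}
Given a closed container $\Bcal\subset\R^d$, possibly $\Bcal=\R^d$, and a body
force $f\in L^\infty(\Omega;\R^d)$, we set
\begin{gather*}
 \Acal:=\{y\in W^{1,p}_+(\Omega;\R^d)\mid y\text{ satisfies \eqref{eq:CN} and }
 y(\overline\Omega)\subset\Bcal\},\\
 \Ecal(y):=\int_\Omega \big(W(\nabla y)-f\cdot y\big)\d x .
\end{gather*}
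The \emph{free boundary} is a relatively open set $\Gamma\subset\partial\Omega$.
We call $y\in\Acal$ a \emph{local minimizer} if $\Ecal(y)<\infty$ and
$\Ecal(y)\le\Ecal(\hat y)$ for all $\hat y\in\Acal$ which are close enough to
$y$ in $W^{1,p}$ and agree with $y$ on $\partial\Omega\setminus\Gamma$. This
allows for Dirichlet data or dead surface loads on
$\partial\Omega\setminus\Gamma$.

The density $W\colon\{F\in\R^{d\times d}\mid\det F>0\}\to[1,\infty)$ is of class
$C^1$, and $\tau(F):=DW(F)F^\top$ denotes the Kirchhoff stress. We always assume
that, with constants $c_0,C_0>0$,
\begin{gather}
 W(F)\ge c_0|F|^p,\qquad \inf\{W(F)\mid\det F\le s\}\to\infty\ \text{ as }s\to0^+,
 \label{W1}\tag{W1}\\
 |F^\top DW(F)|+|\tau(F)|\le C_0W(F).\label{W2}\tag{W2}
\end{gather}
The bounds in \eqref{W2} are those used in \cite{Ba02}. Convexity properties of
$W$ matter for the existence of minimizers, but not for our arguments. In
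Section~\ref{ssec:cauchy} we require in addition that
\begin{gather}
 |F^{-1}|^\sigma\det F\le C_0W(F)\quad\text{for some }\sigma>d,\label{W3}\tag{W3}\\
 |\tau((I+H)F)-\tau(F)|\le\omega(|H|)\,W(F)\quad\text{for }|H|\le\tfrac12,
 \label{W4}\tag{W4}
\end{gather}
where $\omega$ is nondecreasing and $\omega(s)\to0$ as $s\to0^+$. Condition
\eqref{W3} comes from Ball's invertibility theorem \cite{Ba81}.

\begin{remark}\label{rem:example}
For all $q\ge1$ and $r>0$, the polyconvex density
\[ W(F)=1+|F|^p+|\cof F|^q+(\det F)^{-r} \]
satisfies \eqref{W1}, \eqref{W2} and \eqref{W4}, because each term contributes
stresses which are continuous and homogeneous in $F$, $\cof F$ or $\det F$. By
Young's inequality, \eqref{W3} holds if $\frac dq+\frac{d-1}r<1$. Without the
cofactor term, the same is true with $q:=\frac p{d-1}$, which gives exactly the
exponents admitted in \cite{KR22}.
\end{remark}

\section{Preliminary results}\label{sec:pre}

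We write $x=(x',x_d)$, $Q_r:=(-r,r)^d$, $Q_r^+:=Q_r\cap\{x_d>0\}$ and
$Q_r':=(-r,r)^{d-1}$, and we identify $Q_r'$ with the bottom face of $Q_r^+$.
Balls $B_r(z)$ are open, and $B_r:=B_r(0)$. The following facts are used
repeatedly, with $m=d$ and with $m=d-1$.

\begin{lemma}[{\cite{MM73} and \cite[Section 6.2]{EG92}}]\label{lem:area}
Let $V\subset\R^m$ be open, $m\le d$, and let
$u\in W^{1,p}_{\rm loc}(V;\R^d)$ be continuous. Then $u$ is differentiable a.e.,
and for measurable $\chi\ge0$,
\[
 \int_V\chi\,\sqrt{\det(\nabla u^\top\nabla u)}\d x
 =\int_{\R^d}\sum_{x\in u^{-1}(z)}\chi(x)\d\mathcal H^m(z).
\]
In particular, $u$ maps null sets to $\mathcal H^m$-null sets. If $\nabla u$ has
rank $m$ a.e., preimages of $\mathcal H^m$-null sets are null sets.
\end{lemma}

Thus a map in $W^{1,p}_+$ satisfies \eqref{eq:CN} if and only if almost every
point has at most one preimage. The first part of the next lemma is essentially
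\cite[Lemma~2.5]{Ba02}.

\begin{lemma}[multiplicative perturbations]\label{lem:mult}
There is $C>0$ such that for $\det F>0$ and $|H|\le\frac12$,
\begin{equation}\label{eq:mult1}
 |W((I+H)F)-W(F)|+|W(F(I+H))-W(F)|\le C|H|\,W(F).
\end{equation}
If \eqref{W4} holds, then also
\begin{equation}\label{eq:mult2}
 W((I+H)F)\le W(F)+\tau(F):H+C|H|\big(|H|+\omega(|H|)\big)W(F).
\end{equation}
\end{lemma}

\begin{proof}
With $G_s:=I+sH$, $0\le s\le1$, we have
\begin{align*}
 \tfrac{\mathrm d}{\mathrm ds}W(G_sF)&=\tau(G_sF):(HG_s^{-1}),\\
 \tfrac{\mathrm d}{\mathrm ds}W(FG_s)&=\big((FG_s)^\top DW(FG_s)\big):(G_s^{-1}H).
\end{align*}
So \eqref{eq:mult1} follows from \eqref{W2} and Gronwall's inequality. For
\eqref{eq:mult2}, integrate the first identity and use \eqref{W4} and
$|HG_s^{-1}-H|\le C|H|^2$.
\end{proof}

The size of the gap opened by shrinking is governed by the H\"older continuity
of the inverse, cf.~\cite[Proposition~2.4]{KR22}. We need a version whose
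constant does not depend on the shape of the image. The use of the Piola
identity for this purpose is classical \cite{Ba81,Sv88}.

\begin{lemma}[separation]\label{lem:sep}
Let $V\subset\R^d$ be a bounded Lipschitz domain and $\sigma>d$. Suppose that
$u\in W^{1,p}_+(V;\R^d)$ satisfies \eqref{eq:CN} on $V$ and
$\int_V|(\nabla u)^{-1}|^\sigma\det\nabla u\d x\le N$. If $B_s(x)\subset V$ and
$\tilde x\in\overline V\setminus B_s(x)$, then
\[
 |u(x)-u(\tilde x)|\ge c_{d,\sigma}\,(s^\sigma/N)^{1/(\sigma-d)} .
\]
In particular, $u(x)\ne u(\tilde x)$ for $x\in V$ and
$\tilde x\in\overline V\setminus\{x\}$, and $u$ is an open map on $V$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_s(x))$ with $\chi(x)=1$ and $|\nabla\chi|\le2/s$. Let
$v:=\chi\circ u^{-1}$ on $u(V)$ and $v:=0$ elsewhere. By \eqref{eq:CN}, this
defines $v$ almost everywhere. For $\psi\in C_c^\infty(\R^d;\R^d)$,
Lemma~\ref{lem:area} and the Piola identity give
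\begin{align*}
 \int_{\R^d}v\Div\psi\d z&=\int_V\chi\,(\Div\psi)(u)\det\nabla u\d x\\
 &=-\int_V\psi(u)\cdot(\nabla u)^{-\top}\nabla\chi\,\det\nabla u\d x.
\end{align*}
By H\"older's inequality and \eqref{eq:CN}, the modulus of this is at most
$\frac2sN^{1/\sigma}\|\psi\|_{L^{\sigma'}}$. Hence $v\in W^{1,\sigma}(\R^d)$ and
$\|\nabla v\|_{L^\sigma}\le\frac2sN^{1/\sigma}$. As preimages of null sets are
null sets, the continuous representative of $v$ satisfies $v\circ u=\chi$ a.e.,
and thus everywhere in $\overline V$. Morrey's inequality yields
\[
 1=|v(u(x))-v(u(\tilde x))|\le Cs^{-1}N^{1/\sigma}|u(x)-u(\tilde x)|^{1-d/\sigma}.
\]
Openness follows from injectivity by invariance of domain.
\end{proof}

The last lemma will tell us on which side of its tangent plane the body lies.
For the properties of Brouwer's degree we refer to \cite{FG95}.

\begin{lemma}[jump of the degree]\label{lem:deg}
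Let $A\in\R^{d\times(d-1)}$ be injective, and let $\nu$ be the unit vector
orthogonal to its range with $\det(A\,|-\nu)>0$. Let $G:=Q_r^+$, and suppose that
$g\in C(\overline G;\R^d)$ vanishes only at $0$ and satisfies
$|g(x',0)-Ax'|\le\frac12|Ax'|$ on $Q_r'$. Then, for all small $s>0$,
\[ \deg(g,G,-s\nu)-\deg(g,G,s\nu)=1. \]
\end{lemma}

\begin{proof}
Let $\ell(x):=Ax'-x_d\nu$, choose $\chi\in C_c(Q_r;[0,1])$ with $\chi=1$ on
$Q_{r/2}$, and set $g_\theta:=g+\theta\chi(\ell-g)$ for $0\le\theta\le1$. On the
bottom face, $|g_\theta-Ax'|\le\frac12|Ax'|$. There, $g_\theta$ therefore omits
$\pm s\nu$ and vanishes only at $0$. On the rest of $\partial G$, the map
$g_\theta=g$ is bounded away from zero. By homotopy invariance, we may replace
$g$ by $g_1$, which equals $\ell$ on $G_0:=Q_{r/2}^+$. As $g_1\ne0$ on the
boundary of $G\setminus\overline{G_0}$, this set contributes equally to both
degrees for small $s$. Finally, $\deg(\ell,G_0,-s\nu)=1$ and
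$\deg(\ell,G_0,s\nu)=0$.
\end{proof}

\section{Elasticity with frictionless self-contact}\label{sec:main}

In this section, $y$ is a fixed local minimizer, and \eqref{W1} and \eqref{W2}
are in force.

Around each $x_*\in\Gamma$ there is a \emph{chart}
$\Theta(x)=x_*+R(x+h(x')e_d)$, with $R\in SO(d)$, $h$ Lipschitz and $h(0)=0$,
such that for some $a\in(0,1)$,
\[
 \Omega\cap\Theta(Q_{2a})=\Theta(Q_{2a}^+),\qquad
 \partial\Omega\cap\Theta(Q_{2a})=\Theta(Q_{2a}')\subset\Gamma .
\]
We call $x\in\Gamma$ \emph{regular} if $\partial\Omega$ has a tangent plane at
$x$ and $y|_\Gamma$ is differentiable at $x$ with injective differential. If
$x=\Theta(x_0)$ is regular, then $y\circ\Theta(\cdot,0)$ has an injective
derivative $A=A(x_0)$ at $x_0$. The unit vector $\nu(x)$ associated with $A$ in
Lemma~\ref{lem:deg} is the \emph{deformed outer normal}. It does not depend on
the chart. For smooth $y$, it is the direction of $(\cof\nabla y)n$, where $n$
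is the outer normal of $\Omega$.

For $x_0\in Q_a'$ and $0<\rho\le a/4$, we define rescaled quantities on
$D:=Q_2^+$ by
\begin{equation}\label{eq:rescale}
\begin{gathered}
 u(x):=\frac{y(\Theta(x_0+\rho x))-y(\Theta(x_0))}\rho,\qquad
 F(x):=\nabla y(\Theta(x_0+\rho x)),\\
 M(x):=\nabla\Theta(x_0+\rho x),\qquad e(x_0,\rho):=\int_DW(F)\d x .
\end{gathered}
\end{equation}
Then $\nabla u=FM$. The matrices $M$ and $M^{-1}$ are bounded, $\det M=1$, and
$M$ does not depend on $x_d$. In particular,
$|\nabla u|+|\nabla u|^p\le CW(F)$. Here and below, constants may depend on
$W$, $f$, $y$ and the chart, but not on $x_0$ or $\rho$.

\subsection{Energy near the boundary}\label{ssec:layer}

For a general map of finite energy, the energy of a boundary layer may tend to
zero arbitrarily slowly, and the trace only has fractional smoothness.
Minimizers behave better.

\begin{theorem}\label{thm:layer}
Every local minimizer $y$ has the following properties.
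\begin{enumerate}
\item[(i)] For each compact $K\subset\Gamma$ there is $C>0$ such that
\[
 \int_{\{x\in\Omega\mid\dist(x,K)<t\}}W(\nabla y)\d x\le Ct\qquad\text{for all }t>0.
\]
\item[(ii)] The trace $y|_\Gamma$ belongs to $W^{1,p}_{\rm loc}(\Gamma;\R^d)$. In
particular, $\Hm(y(K))<\infty$ for each compact $K\subset\Gamma$.
\item[(iii)] $\Hm$-almost every point of $\Gamma$ is regular.
\end{enumerate}
\end{theorem}

The proof rests on a localized form of the domain shrinking in
\cite[Lemma~2.6]{KR22}. Fix $\eta\in C_c^\infty(Q_2;[0,1])$ with $\eta=1$ on
$Q_1$. For small $\delta>0$,
\[ \Psi_\delta(x):=x+\delta\eta(x)e_d \]
is a diffeomorphism of $\R^d$ which maps $D$ onto
$D_\delta:=\{x\in D\mid x_d>\delta\eta(x',0)\}$.

\begin{proposition}[comparison after shrinking]\label{prop:shrink}
There are $\rho_0\in(0,a/4]$, $\delta_0\in(0,\frac12)$ and $C>0$ such that the
following holds for $x_0\in Q_a'$, $\rho\le\rho_0$ and $e:=e(x_0,\rho)$. Let
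$0<\delta\le\delta_0$, and suppose that $v\in W^{1,p}_+(D_\delta;\R^d)$
satisfies \eqref{eq:CN} on $D_\delta$, $v(D_\delta)\subset u(D)$, and $v=u$ on
$D_\delta\setminus Q_1$. Then
\begin{equation}\label{eq:compare}
 e\le(1+C\delta)\int_{D_\delta}W(\nabla v\,M^{-1})\d x+C\delta e
 +C\rho\,\|v-u\|_{L^1(D_\delta)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:layer}
 \int_{Q_1'\times(0,\delta)}W(F)\d x\le C\delta e\qquad\text{for all }\delta\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
Let $\hat u:=v\circ\Psi_\delta$ and $\hat e:=\int_DW(\nabla\hat u\,M^{-1})\d x$.
Since $\hat u=u$ near $\partial Q_2$, we obtain a map $\hat y\in W^{1,p}_+$ by
replacing $u$ with $\hat u$ in \eqref{eq:rescale} and keeping $y$ outside
$V:=\Theta(x_0+\rho D)$. It agrees with $y$ on $\partial\Omega\setminus\Gamma$,
and $\hat y(V)\subset y(V)$. Almost every point of $y(V)$ has no preimage under
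$y$ outside $V$ and at most one preimage under $\hat y$ in $V$. Hence
$\hat y\in\Acal$. We claim that
\begin{equation}\label{eq:compare0}
 e\le\hat e+\rho\|f\|_{L^\infty}\|\hat u-u\|_{L^1(D)}.
\end{equation}
This is trivial if $\hat e\ge e$. Otherwise, \eqref{W1} gives
$\|\nabla\hat y-\nabla y\|_{L^p}^p\le C\int_VW(\nabla y)\d x$, which tends to
zero with $\rho$, uniformly in $x_0$. If $\rho_0$ is small, Poincar\'e's
inequality and local minimality thus imply $\Ecal(y)\le\Ecal(\hat y)$, and
\eqref{eq:compare0} follows by scaling.

As $M\circ\Psi_\delta=M$, we have
\[
 \nabla\hat u\,M^{-1}=\big((\nabla v\,M^{-1})\circ\Psi_\delta\big)\,
 M\nabla\Psi_\delta M^{-1},\qquad |M\nabla\Psi_\delta M^{-1}-I|\le C\delta .
\]
By \eqref{eq:mult1} and a change of variables,
$\hat e\le(1+C\delta)\int_{D_\delta}W(\nabla v\,M^{-1})\d x$. Furthermore,
\[
 \|\hat u-u\|_{L^1(D)}\le\|(v-u)\circ\Psi_\delta\|_{L^1(D)}
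 +\delta\|\partial_du\|_{L^1(D)}\le C\|v-u\|_{L^1(D_\delta)}+C\delta e.
\]
This proves \eqref{eq:compare}. The choice $v=u$ yields
$\int_{D\setminus D_\delta}W(F)\d x\le C\delta e$, and hence \eqref{eq:layer} for
$\delta\le\delta_0$. For larger $\delta$ it suffices to increase $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
All assertions are local, so we work in one chart.

\emph{Energy of layers:} Applying \eqref{eq:layer} with $\rho=\rho_0$ at finitely
many points $x_0$, we find that
\begin{equation}\label{eq:layerchart}
 \int_{Q'_{a+\rho_0/2}\times(0,t)}W(\nabla y\circ\Theta)\d x\le Ct
 \qquad\text{for }0<t\le\rho_0 .
\end{equation}
Since $\Theta$ is bi-Lipschitz and the total energy is finite, this gives (i).
By Fubini's theorem, it also implies
\begin{equation}\label{eq:mean}
 \int_{Q_a'}e(x_0,\rho)\d x_0\le C\qquad\text{for }0<\rho\le\rho_0/4 .
\end{equation}

\emph{Regularity of the trace:} By \eqref{eq:layerchart} and \eqref{W1}, there
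are $t_k\to0$ such that the slices $y\circ\Theta(\cdot,t_k)$ are bounded in
$W^{1,p}(Q_a';\R^d)$. They converge uniformly to $y\circ\Theta(\cdot,0)$.
Together with Lemma~\ref{lem:area}, this shows (ii).

\emph{Nondegeneracy:} By (ii), \eqref{eq:mean} and Fatou's lemma, almost every
$x_0\in Q_a'$ has the following properties. The function $h$ is differentiable at
$x_0$, the map $y\circ\Theta(\cdot,0)$ has a derivative $A$ at $x_0$, and
$e(x_0,\rho_k)\le N$ for some $N$ and some sequence $\rho_k\to0$. It remains to
see that $A$ is injective. Let $u_k,F_k$ be given by \eqref{eq:rescale} with
$\rho=\rho_k$, so that $u_k(x',0)\to Ax'$ uniformly on $Q_2'$.

For $\delta\in(0,1]$ and $L>0$, let $E_k$ be the set of all
$x\in Q_1'\times(0,\delta)$ such that $u_k(x',\cdot)$ is absolutely continuous
and
\[
 W(F_k(x))\le L,\qquad\int_0^\delta|\partial_du_k(x',s)|\d s\le L\delta .
\]
By \eqref{eq:layer} and Chebyshev's inequality, we can fix $L$, independently of
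$k$ and $\delta$, such that $|E_k|\ge\delta/2$. By \eqref{W1}, we have
$\det\nabla u_k=\det F_k\ge c_L>0$ on $E_k$. Thus \eqref{eq:CN} gives
$|u_k(E_k)|\ge c_L\delta/2$. On the other hand, for large $k$, the set $u_k(E_k)$
lies in the $2L\delta$-neighborhood of $A(Q_1')$. If $A$ had rank at most $d-2$,
this neighborhood would have volume at most $C_{A,L}\delta^2$, which is
impossible for small $\delta$.
\end{proof}

\subsection{Convected tractions}\label{ssec:conv}

Here we suppose that $\Gamma$ is of class $C^2$. As $y$ remains a local
minimizer when $\Gamma$ is made smaller, this covers every $C^2$ portion of the
free boundary. Let $\varphi$ be the signed distance to $\partial\Omega$, positive
in $\Omega$. Choose an open set $\Ncal\subset\R^d$ with
$\Ncal\cap\partial\Omega=\Gamma$ on which $\varphi$ is $C^2$, and set
\[
 n:=-\nabla\varphi,\qquad\Gamma_t:=\Ncal\cap\{\varphi=t\},\qquad S:=DW(\nabla y).
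\]
The vector $Sn$ is the force transmitted across the surface $y(\Gamma_t)$ per
unit reference area. If a vector field $\xi$ is tangent to $\Gamma_t$, then
$\nabla y\,\xi$ is tangent to $y(\Gamma_t)$. The quantities
$Sn\cdot\nabla y\,\xi$ with $\xi\cdot n=0$ are therefore the tangential stress
components. They are integrable on almost every $\Gamma_t$, $t>0$, by
\eqref{W2}. For smooth $y$, the traction on $y(\Gamma)$ is a pure pressure
exactly if $\nabla y^\top Sn=-\lambda n$ on $\Gamma$ with $\lambda\ge0$.

\begin{theorem}\label{thm:conv}
Let $\Gamma$ be of class $C^2$, and let $y$ be a local minimizer.
\begin{enumerate}
\item[(i)] For each $\xi\in C_c^1(\Ncal;\R^d)$ with $\xi\cdot n=0$ in $\Ncal$,
there is $C>0$ such that
\[
 \Big|\int_{\Gamma_t}Sn\cdot\nabla y\,\xi\d\Hm\Big|\le Ct
 \qquad\text{for a.e.\ small }t>0 .
\]
\item[(ii)] Every sequence $t_k\to0^+$ has a subsequence for which there is a
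nonnegative Radon measure $\lambda$ on $\Gamma$ such that
\[
 \frac1{t_k}\int_0^{t_k}\!\!\int_{\Gamma_t}Sn\cdot\nabla y\,\xi\d\Hm\d t
 \longrightarrow-\int_\Gamma\xi\cdot n\d\lambda
\]
for all $\xi\in C_c^1(\Ncal;\R^d)$.
\end{enumerate}
\end{theorem}

To prove this, we need the exact first-order cost of shrinking. With the
energy-momentum tensor $\Sigma:=W(\nabla y)I-\nabla y^\top S$, let
\[
 \Rcal(\xi):=\int_\Omega\big(\Sigma:\nabla\xi+f\cdot\nabla y\,\xi\big)\d x .
\]

\begin{proposition}[one-sided inner variations]\label{prop:inner}
Let $\xi\in C_c^1(\Ncal;\R^d)$ satisfy $\xi\cdot n\le0$ on $\Gamma$, and let
$X_s$ be its flow. Then
\[
 \limsup_{s\to0^+}\frac1s\int_{\Omega\setminus X_s(\Omega)}W(\nabla y)\d x
 \le-\Rcal(\xi).
\]
\end{proposition}

\begin{proof}
For $s\ge0$ we have $X_s(\Omega)\subset\Omega$, and $X_s$ fixes
$\partial\Omega\setminus\Gamma$. Hence $y\circ X_s\in\Acal$ is a competitor. As
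$s\to0^+$, we have $y\circ X_s\to y$ in $W^{1,p}$ and
$(y\circ X_s-y)/s\to\nabla y\,\xi$ in $L^1$. Moreover,
$G_s:=\nabla X_s\circ X_s^{-1}=I+s\nabla\xi+o(s)$ uniformly. For small $s$, a
change of variables gives
\begin{align*}
 0\le\Ecal(y\circ X_s)-\Ecal(y)
 ={}&\int_{X_s(\Omega)}\Big(\frac{W(\nabla y\,G_s)}{\det G_s}-W(\nabla y)\Big)\d x\\
 &-\int_{\Omega\setminus X_s(\Omega)}W(\nabla y)\d x
 -\int_\Omega f\cdot(y\circ X_s-y)\d x .
\end{align*}
After division by $s$, the first integrand converges to $-\Sigma:\nabla\xi$ a.e.\
in $\Omega$, and it is dominated by $CW(\nabla y)$ due to \eqref{eq:mult1}. The
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Proposition~\ref{prop:inner}, $\Rcal(\xi)\ge0$ whenever $\xi\cdot n\ge0$ on
$\Gamma$. In particular, $\Rcal(\xi)=0$ if $\xi\cdot n=0$ on $\Gamma$. So
$\Rcal(\xi)$ is a positive linear functional of $(\xi\cdot n)|_\Gamma$, and there
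is a Radon measure $\Lambda\ge0$ on $\Gamma$ with
$\Rcal(\xi)=\int_\Gamma\xi\cdot n\d\Lambda$ for all $\xi\in C_c^1(\Ncal;\R^d)$.

\emph{Tangential components:} If $\chi\in C^1(\R)$ vanishes near $(-\infty,0]$,
then $\Rcal(\chi(\varphi)\xi)=0$, that is,
\[
 \int_\Omega\chi'(\varphi)\,\xi\cdot\Sigma n\d x
 =\int_\Omega\chi(\varphi)\big(\Sigma:\nabla\xi+f\cdot\nabla y\,\xi\big)\d x .
\]
By the coarea formula, we infer that for a.e.\ small $t>0$,
\[
 \int_{\Gamma_t}\xi\cdot\Sigma n\d\Hm
 =\int_{\{\varphi>t\}}\big(\Sigma:\nabla\xi+f\cdot\nabla y\,\xi\big)\d x
 =\Rcal(\xi)+O(t).
\]
The last step uses Theorem~\ref{thm:layer}(i) and
$|\Sigma|+|\nabla y|\le CW(\nabla y)$. By the definition of $\Sigma$, this means
\begin{equation}\label{eq:flux}
 \int_{\Gamma_t}Sn\cdot\nabla y\,\xi\d\Hm
 =\int_{\Gamma_t}W(\nabla y)\,\xi\cdot n\d\Hm-\int_\Gamma\xi\cdot n\d\Lambda+O(t),
\end{equation}
which contains (i).

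\emph{Sign of the remaining component:} Let $\mu_t$ be the measure
$t^{-1}W(\nabla y)\d x$ restricted to $\Ncal\cap\{0<\varphi<t\}$. By
Theorem~\ref{thm:layer}(i), a subsequence of $(\mu_{t_k})$ converges
weakly$^*$ in $\Ncal$ to a Radon measure $\mu$ concentrated on $\Gamma$.
Averaging \eqref{eq:flux} over $(0,t_k)$, we obtain the convergence in (ii) with
$\lambda:=\Lambda-\mu$.

To see that $\mu\le\Lambda$, let $K\subset\Gamma$ be compact, and let
$0\le\psi\in C_c^1(\Ncal)$ be equal to $1$ near $K$. Choose an open set
$O\supset K$ such that $\psi=1$ near $\overline O$. There, the flow $X_s$ of
$-\psi n$ increases $\varphi$ at unit speed. Thus
$O\cap\{0<\varphi<s\}\subset\Omega\setminus X_s(\Omega)$ for small $s$, and
Proposition~\ref{prop:inner} yields
\[
 \mu(K)\le\liminf_{k\to\infty}\mu_{t_k}(O)\le\Rcal(\psi n)=\int_\Gamma\psi\d\Lambda .
\]
Taking the infimum over $\psi$ gives $\mu(K)\le\Lambda(K)$.
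\end{proof}

\subsection{Cauchy tractions}\label{ssec:cauchy}

We return to a Lipschitz boundary and now assume \eqref{W3} and \eqref{W4} as
well. By Lemma~\ref{lem:sep}, $y$ is then injective and open in $\Omega$, and
$y(\Omega)\cap y(\partial\Omega)=\emptyset$.

Theorem~\ref{thm:conv} resolves the traction along the vectors $\nabla y\,\xi$,
which may oscillate near the boundary. Our next aim is to resolve it along fixed
directions in space, separately for each side of the contact. For $x\in\Gamma$
and $\rho>0$, let $U_\rho(x)$ be the connected component of
$y^{-1}(B_\rho(y(x)))\subset\overline\Omega$ which contains $x$. Fix any
$\zeta\in C_c^1(B_1)$ with $\zeta\ge0$, and define the \emph{mean traction}
\[
 \tv_\rho(x):=\frac1{\rho^d}\int_{U_\rho(x)}
 \Big[\tau(\nabla y)\,\nabla\zeta\Big(\frac{y-y(x)}\rho\Big)
 -\rho\,\zeta\Big(\frac{y-y(x)}\rho\Big)f\Big]\d\tilde x\ \in\R^d,
\]
where $y$, $\nabla y$ and $f$ without argument are evaluated at $\tilde x$. The
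integral exists by \eqref{W2}. It is measurable in $x$, since
$\{(x,\tilde x)\mid\tilde x\in U_\rho(x)\}$ is open in
$\Gamma\times\overline\Omega$. For a smooth equilibrium with Cauchy stress
$T=(\tau(\nabla y)/\det\nabla y)\circ y^{-1}$, the divergence theorem gives
\[
 \tv_\rho(x)=\frac1{\rho^{d-1}}\int_{y(U_\rho(x)\cap\partial\Omega)}
 \zeta\Big(\frac{z-y(x)}\rho\Big)\,T\nu\d\Hm(z).
\]
For radial and suitably normalized $\zeta$, this tends to the traction $T\nu$ at
$y(x)$. In general, we define the \emph{mean pressure} at regular points by
$\pi_\rho:=\max\{0,-\tv_\rho\cdot\nu\}$.

\begin{theorem}\label{thm:cauchy}
Suppose that \eqref{W1}--\eqref{W4} hold, and let $y$ be a local minimizer.
\begin{enumerate}
\item[(i)] As $\rho\to0^+$,
\[ \tv_\rho+\pi_\rho\nu\to0\qquad\text{in $\Hm$-measure on }\Gamma . \]
Moreover,
$\lim_{L\to\infty}\limsup_{\rho\to0^+}\Hm(\{|\tv_\rho|>L\})=0$.
\item[(ii)] For $\Hm$-a.e.\ $x\in\Gamma$ with
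$y(x)\notin\partial\Bcal\cup y(\partial\Omega\setminus\Gamma)$, one of the
following holds:
\begin{itemize}
\item $y^{-1}(y(x))=\{x\}$, and $\tv_\rho(x)=0$ for all small $\rho$;
\item $y^{-1}(y(x))=\{x,x^*\}$ with a regular point $x^*\ne x$ of $\Gamma$,
$\nu(x^*)=-\nu(x)$, and $\tv_\rho(x^*)=-\tv_\rho(x)$ for all small $\rho$.
\end{itemize}
\end{enumerate}
\end{theorem}

Part (i) includes contact with the container, for which no regularity is
required. Two propositions prepare the proof. The first says that near a regular
point, the adjacent part of the deformed body looks like a half-space.

\begin{proposition}[flatness at regular points]\label{prop:flat}
Let $x\in\Gamma$ be regular and $z:=y(x)$. Then $x$ has arbitrarily small
neighborhoods $O$, open in $\overline\Omega$, such that for each
$\theta\in(0,1)$ and all sufficiently small $\rho>0$,
\begin{gather}
 O\cap y^{-1}(B_{\theta\rho}(z))\subset U_\rho(x)\subset O,\label{eq:comp}\\
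 K_-\subset y(O\cap\Omega),\qquad K_+\cap y(O)=\emptyset,\label{eq:caps}
\end{gather}
where $K_\pm:=\{\tilde z\in B_\rho(z)\mid\pm(\tilde z-z)\cdot\nu(x)>\theta\rho\}$.
\end{proposition}

\begin{proof}
We may assume that $z=0$. Take a chart with $\Theta(0)=x$, and let
$g:=y\circ\Theta$, $A:=A(0)$ and $\nu:=\nu(x)$. For any small $r$, the map $g$
satisfies the hypotheses of Lemma~\ref{lem:deg} on $G:=Q_r^+$, by
differentiability of the trace and because $0\notin y(\Omega)$. Set
$O:=\Theta(G\cup Q_r')$. For small $\rho$, the preimage of $B_\rho$ misses the
relative boundary of $O$. Each of its connected subsets which meets $O$ thus lies
in $O$; in particular, $U_\rho(x)\subset O$. We also note that $x'\in Q_r'$ and
$|g(x',0)|<\rho$ imply $|Ax'|\le2\rho$. For such $x'$, therefore,
\begin{equation}\label{eq:orho}
 g(sx',0)=sAx'+o(\rho)\qquad\text{uniformly in $x'$ and }s\in[0,1].
\end{equation}

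Let $V\subset O$ be a component of $y^{-1}(B_{\theta\rho})$. It is open in
$\overline\Omega$, and $y(V)$ is relatively closed in $B_{\theta\rho}$ by
compactness of $\overline\Omega$. If $V\subset\Omega$, then $y(V)$ would also be
open, so that $0\in y(V)\subset y(\Omega)$, which is false. Hence $V$ contains a
point $\Theta(x',0)$. By \eqref{eq:orho}, we have
$|g(sx',0)|\le\theta\rho+o(\rho)<\rho$ for $s\in[0,1]$. This joins $V$ to $x$
within $y^{-1}(B_\rho)$ and proves \eqref{eq:comp}.

Again by \eqref{eq:orho}, the convex sets $K_\pm$ miss $g(\partial G)$ for small
$\rho$, so $\deg(g,G,\cdot)$ is constant on each of them. As $g$ is injective in
$G$ with $\det\nabla g>0$ a.e., this degree is $1$ on $g(G)$ and $0$ outside
$g(\overline G)$. Lemma~\ref{lem:deg} with $s=\frac{1+\theta}2\rho$ shows that it
is $1$ on $K_-$ and $0$ on $K_+$, which gives \eqref{eq:caps}.
\end{proof}

The second proposition contains the variation that makes one side slide along
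the other.

\begin{proposition}[sliding in the gap]\label{prop:slide}
Fix a chart and $N\ge1$. There are $\kappa,C_N>0$ with the following property.
Let $x_0\in Q_a'$ be such that $\Theta(x_0)$ is regular and
$|A(x_0)x'|\ge|x'|/N$ for all $x'$. If $\rho_k\to0^+$ and $e(x_0,\rho_k)\le N$,
then $\tv_k:=\tv_{\kappa\rho_k}(\Theta(x_0))$ satisfies $|\tv_k|\le C_N$ for
large $k$, and every cluster point of $(\tv_k)$ has the form
$-\pi\nu(\Theta(x_0))$ with $\pi\ge0$.
\end{proposition}

\begin{proof}
Let $u_k,F_k,M_k,e_k$ be given by \eqref{eq:rescale} with $\rho=\rho_k$. We write
$A:=A(x_0)$, $\nu:=\nu(\Theta(x_0))$, $G:=Q_{1/2}^+$ and
$Z:=\overline G\cap\partial Q_{1/2}$. Recall that $u_k$ is injective and open in
$D$, and that $u_k(x',0)\to Ax'$ uniformly on $Q_2'$. In this proof, constants
may also depend on $N$ and $\zeta$.

\emph{Step 1 (localization):} By \eqref{W3},
$\int_D|(\nabla u_k)^{-1}|^\sigma\det\nabla u_k\d x\le C$. For
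$0<\delta\le\frac12$, Lemma~\ref{lem:sep} therefore provides
$\gamma(\delta)>0$, independent of $k$ and $x_0$, such that
\begin{equation}\label{eq:gap}
 |u_k(x)-u_k(\tilde x',0)|\ge\gamma(\delta)\qquad
 \text{for }x\in\overline G\text{ with }x_d\ge\delta\text{ and }\tilde x'\in Q_2'.
\end{equation}
By Morrey's inequality, $|u_k(x)-u_k(x',0)|\le Cx_d^{1-d/p}$ on $\overline G$.
Choose $s\in(0,\frac12)$ with $Cs^{1-d/p}\le\frac1{8N}$. If $x\in Z$ and $x_d<s$,
then $|Ax'|\ge\frac1{2N}$, and so $|u_k(x)|\ge\frac1{4N}$ for large $k$. For the
other points of $Z$ we use \eqref{eq:gap} with $\tilde x'=0$. Thus, for large
$k$,
\begin{equation}\label{eq:shell}
 |u_k|\ge2\kappa\quad\text{on }Z,\qquad\text{where }
 2\kappa:=\min\{\tfrac1{4N},\gamma(s)\}.
\end{equation}
Being connected, $U_{\kappa\rho_k}(\Theta(x_0))$ is consequently contained in
$\Theta(x_0+\rho_k\overline G)$. By \eqref{eq:comp}, it contains all points of the
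latter set at which $u_k/\kappa\in\supp\zeta$, once $k$ is large. We conclude
that
\begin{equation}\label{eq:tk}
 \tv_k=\kappa^{-d}\int_G\tau(F_k)\,\nabla\zeta(u_k/\kappa)\d x+O(\rho_k).
\end{equation}
The bound on $|\tv_k|$ now follows from \eqref{W2}.

\emph{Step 2 (the gap):} Fix $\delta\in(0,\delta_0]$ and set
\[
 G_\delta:=G\cap D_\delta=G\cap\{x_d>\delta\},\qquad
 K:=\{z\in B_\kappa\mid z\cdot\nu<-\beta\},
\]
where $\beta:=\frac12\min\{\gamma(\delta),\kappa\}$. We claim that for large $k$,
\begin{equation}\label{eq:room}
 x\in G_\delta\text{ and }u_k(x)\in B_\kappa\qquad\Longrightarrow\qquad
 u_k(x)\in K\subset u_k(G).
\end{equation}
Indeed, the orthogonal projection of $u_k(x)$ onto the range of $A$ is a point
$A\tilde x'$ with $|\tilde x'|\le N\kappa<1$. By \eqref{eq:gap},
\[
 |u_k(x)\cdot\nu|=|u_k(x)-A\tilde x'|\ge\gamma(\delta)-o(1)>\beta,
\]
uniformly in $x$. The case $u_k(x)\cdot\nu>\beta$ is excluded by \eqref{eq:caps}
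with $\theta=\beta/\kappa$ and $\rho=\kappa\rho_k$. Hence $u_k(x)\in K$. By
\eqref{eq:shell} and the convergence of the traces, the convex set $K$ misses
$u_k(\partial G)$, which contains the boundary of the open set $u_k(G)$. Since
$K$ meets $u_k(G)$, it is contained in it.

\emph{Step 3 (the competitor):} Let $b$ be a unit vector with $b\cdot\nu\le0$.
For small $\eps>0$, independently of $\delta$ and $k$, the map
\[ \Phi(z):=z+\eps\,\zeta(z/\kappa)\,b \]
is an orientation preserving diffeomorphism of $\R^d$ which is the identity
outside $B_\kappa$. It does not increase $z\cdot\nu$, and so
$\Phi(K)\subset K$. Define
\[
 v_k:=\Phi\circ u_k\quad\text{on }G_\delta,\qquad
 v_k:=u_k\quad\text{on }D_\delta\setminus G .
\]
By \eqref{eq:shell}, the two definitions agree near $Z$, whence
$v_k\in W^{1,p}_+(D_\delta;\R^d)$. By \eqref{eq:room}, we have
$v_k(G_\delta)\subset u_k(G)$, and this set is disjoint from $u_k(D\setminus G)$.
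Thus $v_k$ is injective and $v_k(D_\delta)\subset u_k(D)$. In other words,
Proposition~\ref{prop:shrink} applies to $v_k$ for large $k$.

\emph{Step 4 (comparison of energies):} On $G_\delta$ we have
$\nabla v_kM_k^{-1}=(I+H_k)F_k$ with
$H_k:=\frac\eps\kappa\,b\otimes\nabla\zeta(u_k/\kappa)$. By \eqref{eq:mult2},
\[
 \int_{D_\delta}W(\nabla v_kM_k^{-1})\d x\le e_k
 +\frac\eps\kappa\int_{G_\delta}b\cdot\tau(F_k)\nabla\zeta(u_k/\kappa)\d x
 +C\eps\big(\eps+\omega(C\eps)\big).
\]
Due to \eqref{W2} and \eqref{eq:layer}, replacing $G_\delta$ by $G$ on the right
causes an error of at most $C\delta$. We insert the result into
\eqref{eq:compare} and use \eqref{eq:tk}, $e_k\le N$ and $|v_k-u_k|\le C$. This
gives
\[
 0\le\eps\kappa^{d-1}\,b\cdot\tv_k+C(\delta+\rho_k)+C\eps\big(\eps+\omega(C\eps)\big)
\]
for large $k$, with $C$ independent of $k$, $\delta$ and $\eps$. Let $\tv$ be a
cluster point of $(\tv_k)$. We let $k\to\infty$ along a subsequence, then
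$\delta\to0$, and finally divide by $\eps$ and let $\eps\to0$. It follows that
$b\cdot\tv\ge0$ whenever $b\cdot\nu\le0$. Hence $\tv=-\pi\nu$ with $\pi\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
\emph{Absence of friction:} Since $\Hm(\Gamma)<\infty$, it suffices to prove (i)
in one chart, with respect to Lebesgue measure on $Q_a'$. Let $E_N$ be the set of
all $x_0\in Q_a'$ such that $\Theta(x_0)$ is regular and $|A(x_0)x'|\ge|x'|/N$ for
all $x'$. By Theorem~\ref{thm:layer}(iii), $|Q_a'\setminus E_N|\to0$ as
$N\to\infty$. With $\kappa=\kappa(N)$, Proposition~\ref{prop:slide} shows that
\[
 \mathbf 1_{\{e(\cdot,\rho)\le N\}}\,
 |\tv_{\kappa\rho}+\pi_{\kappa\rho}\nu|\circ\Theta\to0\qquad\text{as }\rho\to0^+
\]
pointwise on $E_N$, and hence in measure. By \eqref{eq:mean},
$|\{e(\cdot,\rho)>N\}|\le C/N$ with $C$ independent of $N$. For each $\alpha>0$,
therefore,
\[
 \limsup_{\rho\to0^+}\big|\{|\tv_\rho+\pi_\rho\nu|\circ\Theta>\alpha\}\big|
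 \le|Q_a'\setminus E_N|+\frac CN .
\]
The same bound holds for the sets $\{|\tv_\rho|\circ\Theta>C_N\}$. Letting
$N\to\infty$ proves (i).

\emph{Structure of the contact set:} Let $\Gamma_0$ be the null set of points of
$\Gamma$ which are not regular. By Theorem~\ref{thm:layer} and
Lemma~\ref{lem:area} with $m=d-1$, the sets $y(\Gamma_0)$ and
$\Gamma\cap y^{-1}(y(\Gamma_0))$ are $\Hm$-null as well. Take $x\in\Gamma$ such
that
\[
 z:=y(x)\notin y(\Gamma_0)\cup\partial\Bcal\cup y(\partial\Omega\setminus\Gamma).
\]
As $z\notin y(\Omega)$, all preimages of $z$ are regular points of $\Gamma$.
Suppose that two of them have normals with $\nu_1+\nu_2\ne0$. Choose disjoint
neighborhoods as in Proposition~\ref{prop:flat}. For small $\theta$, the point
$z-\frac\rho4(\nu_1+\nu_2)$ belongs to both sets $K_-$. By \eqref{eq:caps}, it
has two preimages in $\Omega$ if $\rho$ is small, which is impossible. So any two
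preimages of $z$ have opposite normals, and there are at most two.

\emph{Action and reaction:} Denote the preimages of $z$ by $x_i$, with disjoint
neighborhoods $O_i$ as in Proposition~\ref{prop:flat}. For small $\rho$, the
ball $B_\rho(z)$ lies in $\Bcal$, misses $y(\partial\Omega\setminus\Gamma)$, and
its preimage is contained in $\bigcup_iO_i$. Given $b\in\R^d$, let
$\psi:=\zeta((\cdot-z)/\rho)\,b$. Then $y+\eps\,\psi\circ y\in\Acal$ is a
competitor for small $\eps$ of either sign. By \eqref{eq:mult1} and dominated
convergence,
\[
 0=\int_\Omega\big(\tau(\nabla y):\nabla\psi(y)-f\cdot\psi(y)\big)\d x .
\]
By \eqref{eq:comp}, the integrand vanishes outside the disjoint sets
$U_\rho(x_i)$. The integral thus equals $\rho^{d-1}\,b\cdot\sum_i\tv_\rho(x_i)$,
and (ii) follows.
\end{proof}

\subsection{Extensions and remarks}\label{ssec:remarks}

\begin{remark}[Order of the limits]
In Proposition~\ref{prop:slide}, the roughness of the rescaled boundary tends to
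zero first, the shrinking parameter $\delta$ second, and the sliding distance
$\eps$ last. We never differentiate the energy along a path of admissible
sliding motions, and we do not need such a path to exist. Interlocking on fine
scales is not excluded. Undoing it merely costs less than a tangential force
would gain.
\end{remark}

\begin{remark}[Lower exponents]
Theorem~\ref{thm:layer}\textup{(i)} and Theorem~\ref{thm:conv} only use
competitors $y\circ X$, where $X$ is a bi-Lipschitz map of $\Omega$ into itself.
Neither continuity of $y$ nor the blow-up of $W$ enters their proofs. They
therefore hold for every $p\ge1$ if \eqref{eq:CN} is replaced by injectivity
outside a null set, the confinement is imposed almost everywhere, and boundary
values are understood as traces. This includes compressible neo-Hookean and
Mooney--Rivlin densities satisfying \eqref{W2}, whenever a local minimizer
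exists.
\end{remark}

\begin{remark}[Remaining questions]\label{rem:limits}
Theorem~\ref{thm:conv} has no exceptional set on $\Gamma$ and also accounts for
concentrated forces, in convected components. However, we do not show that
$\lambda$ is independent of the subsequence or that it vanishes away from the
contact set. Theorem~\ref{thm:cauchy} does give vanishing traction away from
contact, but it makes no statement about $\Hm$-null sets. Nor do we prove that
$\pi_\rho$ converges, or that the Cauchy traction is a measure, as it is for
second-gradient materials \cite{PH17}.
\end{remark}

\end{document}
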